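\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{{\it Proof.} \ }
\newcommand{\hf}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The fourth moment of $\zeta'(\rho)$\\ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hughes, Keating, and O'Connell predicted an asymptotic formula for the sum of
$|\zeta'(\rho)|^4$ over the zeros of the Riemann zeta function. Assuming the Riemann
hypothesis, Ng showed that the sum lies between $0.19$ and $14.85$ times the
prediction. We prove, with no hypothesis, that it is at least $0.55$ times the
prediction, and that the zeros on the critical line contribute at most $2.22$ times
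the prediction.
\end{abstract}

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, counted with
multiplicity, and put
\[ J_k(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k},\qquad L=\log\frac{T}{2\pi}. \]
Gonek \cite{G2} and Hejhal \cite{He} conjectured that $J_k(T)$ has order
$TL^{(k+1)^2}$, and Hughes, Keating, and O'Connell \cite{HKO} predicted the leading
constant. For $k=2$ their prediction is as follows.

\medskip\noindent
{\bf Conjecture} \ As $T\to\infty$,
\begin{equation}
  J_2(T)\sim \mathcal H(T):=\frac{TL^9}{2880\pi^3}. \label{conj}
\end{equation}

The same constant comes out of the ratios conjecture \cite{CS} and the hybrid
Euler--Hadamard model \cite{BGM}. Under the Riemann hypothesis (RH), Gonek \cite{G1}
found the asymptotic for $k=1$, and Ng \cite{Ng} proved
\begin{equation}
  (0.198\ldots+o(1))\,\mathcal H(T)\le J_2(T)\le(14.849\ldots+o(1))\,\mathcal H(T).
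  \label{ng}
\end{equation}
Bounds of the conjectured order have since been obtained for all $k>0$: see
\cite{MN}, \cite{Ga}, \cite{BEN} for lower bounds and \cite{Ki} for upper bounds.
These results also assume RH. Without RH, Garunk\v stis and Steuding \cite{GS} gave an
upper bound of order $TL^9$ for the part of $J_2(T)$ with $\beta=\hf$, which we denote
by $J_2^0(T)$.

We remove RH from the lower bound in~(\ref{ng}) and increase its constant. For
$J_2^0(T)$ we do the corresponding thing with the upper bound.

\begin{theorem}
Unconditionally, as $T\to\infty$,
\[ J_2(T)\ge(c_1+o(1))\,\mathcal H(T)\qquad\text{and}\qquad
   J_2^0(T)\le(c_2+o(1))\,\mathcal H(T), \]
where
\[ c_1=\frac{15}{8}\Big(\frac{59}{2304}\Big)^{1/3}=0.5526\ldots,\qquad
   c_2=\frac{\pi(9+\sqrt{494})}{14\sqrt{10}}=2.2158\ldots. \]
\end{theorem}

Under RH we have $J_2=J_2^0$, so Theorem 1 improves both sides of~(\ref{ng}). It does
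not prove~(\ref{conj}). Nor does it give an unconditional upper bound for the whole of
$J_2(T)$. A zero to the left of the critical line has
$|\zeta'(\rho)|^4\asymp\gamma^{2-4\beta}|\zeta'(1-\bar\rho)|^4$, and we have no way to
bound the sum of such terms.

For the lower bound we split Hardy's function into two halves, as Siegel did
\cite{Si}, and compare $\zeta'(\rho)$ with one half $E(\rho)$ by H\"older's
inequality. This requires an upper bound for $\sum|E(\rho)|^4$. Under RH that is a sum
of values of a holomorphic function and can be computed by residues. The main new step
is to bound it without RH. We use the fact that $|E|^4$ is subharmonic and decays on
average to the right of the critical line, so it can serve as a weight in Littlewood's
lemma. No mollifier or zero-density theorem is needed.

\medskip\noindent
{\bf Notation} \ Let $\zeta(s)=\chi(s)\zeta(1-s)$, $s=\sigma+it$, and
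$X=\sqrt{T/2\pi}$. We write
\[ x=(\sigma-\hf)L,\qquad \dot F=F'/L,\qquad F^*(s)=\overline{F(1-\bar s)},\qquad
   e(y)=e^{2\pi iy}. \]
For $t>0$ let $Z(s)=\chi(s)^{-1/2}\zeta(s)$, where
$\chi(\hf+it)^{-1/2}=e^{i\vartheta(t)}$. Then $Z^*=Z$. For $t\asymp T$ define the
holomorphic functions
\[ E(s)=\frac1{2\pi i}\int_{\mathcal C}Z(s+w)e^{w^2}\frac{dw}{w},\qquad
   W=\dot ZE-Z\dot E, \]
where $\mathcal C$ is the polygonal path through $iL$, $-5+iL$, $-5-iL$, $-iL$. The
same integral over the other half of this rectangle equals $E^*(s)$. Hence
\begin{equation}
  Z=E+E^*. \label{split}
\end{equation}
Fix a smooth $\Phi\ge0$ with compact support in $(0,\infty)$ and
$\hat\Phi:=\int\Phi>0$. Our two normalized means are
\[ S(F)=\frac{2\pi\zeta(2)}{\hat\Phi TL^5}\sum_\rho F(\rho)\Phi\Big(\frac\gamma T\Big),
   \qquad
   M_x(F)=\frac{\zeta(2)}{\hat\Phi TL^4}\int F\Big(\hf+\frac xL+it\Big)
   \Phi\Big(\frac tT\Big)dt. \]
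In this notation~(\ref{conj}) says that $S(|\dot\zeta|^4)\to1/8640$. The condition
$t\asymp T$ refers to a fixed interval $[T/C,CT]$. Implied constants may depend on $C$
and $\Phi$.

\subsection{Proof of Theorem 1}

The theorem follows quickly from three unconditional mean value results, which are
proved in Section 2.

\begin{proposition}
We have $\displaystyle S(-\dot Z^3E)=\frac1{4608}+o\big(1+S(|\dot\zeta|^4)\big)$.
\end{proposition}

\begin{proposition}
We have $\displaystyle\limsup_{T\to\infty}S(|E|^4)\le\frac1{118}$.
\end{proposition}

\begin{corollary}[of Lemma 4]
Let $A=\dot Z^2$ and $B=\dot Z^2-\frac54Z\ddot Z+\frac1{16}Z^2$. The means $M_0$ of
$|A|^2$, $|\dot A|^2$, $|B|^2$, $|\dot B|^2$ tend respectively to
\[ \frac6{8!},\qquad\frac{76}{10!},\qquad\frac{13}{2\cdot8!},\qquad
   \frac{27}{2\cdot10!}. \]
\end{corollary}

\noindent{\it Proof of Theorem 1.} \
At a zero, $|\dot\zeta|^4=|\chi|^2|\dot Z|^4$. The map $\rho\mapsto1-\bar\rho$
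preserves $|\dot Z|$ and inverts $|\chi|$. Therefore
\begin{equation}
  S(|\dot\zeta|^4)=S\big(\hf(|\chi|^2+|\chi|^{-2})|\dot Z|^4\big)\ge S(|\dot Z|^4).
  \label{sym}
\end{equation}
Let $j=\liminf S(|\dot\zeta|^4)$, which we may suppose finite. H\"older's inequality
gives
\[ |S(\dot Z^3E)|\le S(|\dot\zeta|^4)^{3/4}S(|E|^4)^{1/4}. \]
Along a sequence of $T$ realizing $j$, Propositions 1 and 2 yield
$4608^{-4}\le j^3/118$. This is the inequality $8640j\ge c_1$. The lower bound follows
on taking $\Phi\le\one_{(0,1]}$ with $\hat\Phi$ close to $1$.

For the upper bound, let $H(t)=\Phi(t/T)(AB)(\hf+it)$. If $\hf+i\gamma$ is a zero, then
$H(\gamma)=\Phi(\gamma/T)|\dot\zeta(\hf+i\gamma)|^4$. For a simple zero, let $I_\gamma$
be the largest open interval about $\gamma$ on which $\dot Z(\hf+it)\ne0$. The real
function $Z(\hf+it)$ is strictly monotone on $I_\gamma$, so these intervals are
disjoint. As $H$ vanishes at their endpoints, $2H(\gamma)\le\int_{I_\gamma}|H'|$.
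Summing over $\gamma$, and using Cauchy--Schwarz and Corollary 1, we obtain
\[ S(\one_{\beta=1/2}|\dot\zeta|^4)\le\pi M_0(|\dot AB|+|A\dot B|)+o(1)
   \le\pi\frac{\sqrt{494}+9}{\sqrt{8!\,10!}}+o(1)=\frac{c_2}{8640}+o(1). \]
Take $\Phi\ge\one_{[1/2,1]}$ with $\hat\Phi$ close to $\hf$, and sum over
$T,T/2,T/4,\ldots$. This proves the theorem. \hfill$\Box$

\medskip
The reduction of a sum over critical zeros to integral moments is not new; compare
\cite{GS}. The choice $B=A$ would give $3.03\ldots$ in place of $c_2$. The gain comes
from the terms in $B$ that vanish at the zeros.

\section{Lemmas}

We first show that $E$ is a smoothed half of the Riemann--Siegel sum. Let
\[ V(y)=-\frac1{2\pi i}\int_{(-1)}y^we^{w^2}\frac{dw}w. \]
Moving the contour shows that $V(y)-\one_{y<1}$ and $yV'(y)$ are
$O_N(\min(y,1/y)^N)$ for every $N$.

\begin{lemma}
Let $t\asymp T$, $\tau=\sqrt{t/2\pi}$, $-\frac58\le\Re\delta\le\frac52$, and
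$|\Im\delta|\le1$. Then
\[ E(\hf+it+\delta)=e^{-i\vartheta(t)}\sum_{n\ge1}n^{-1/2+it}
   \Big(\frac n\tau\Big)^{\delta}V\Big(\frac n\tau\Big)+O(T^{-1/2}). \]
\end{lemma}
\pr Put $s=\hf+it+\delta$, and move the vertical side of $\mathcal C$ to
$\Re(s+w)=-\frac14$, where $\Re w\le-\frac18$. The horizontal sides contribute
$O(T^{O(1)}e^{-L^2})$. On the vertical side, Stirling's formula gives
\[ Z(s+w)=\chi(s+w)^{1/2}\zeta(1-s-w)
  =e^{-i\vartheta(t)}\tau^{-\delta-w}\zeta(1-s-w)+O(T^{-5/8}L^2). \]
Extend the integral to the whole line and expand the Dirichlet series. \hfill$\Box$

\medskip
For a function of $t$ put $\|F\|^4=T^{-1}L^{-4}\int_{t\asymp T}|F|^4dt$. For a function
of $s$ put $\|F\|_x=\|F(\hf+x/L+it)\|$. If
$|c(n,t)|+T|\partial_tc(n,t)|\ll b(n)$, then
\begin{equation}
  \Big\|\sum_nc(n,t)n^{-1/2\pm it}\Big\|^4\ll
  \frac1{L^4}\sum_n\Big(1+\frac nT\Big)\frac{(b*b)(n)^2}{n}. \label{mv}
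\end{equation}
When $c$ is independent of $t$, this is the Montgomery--Vaughan mean value theorem
applied to the square of the sum. In general, write
$c(n,t)=c(n,T)+\int_T^t\partial_yc(n,y)dy$ and use Minkowski's inequality.

\begin{lemma}
Uniformly for $-\frac1{10}\le\sigma\le2$ we have
$\|Z\|_x^4+\|E\|_x^4+\|\dot E\|_x^4\ll e^{2|x|}$. If also $x\ge0$, then
\[ \|E\|_x^4\ll(1+x)^{-1},\qquad\|\dot E\|_x^4\ll(1+x)^{-5}. \]
\end{lemma}
\pr Use Lemma 1 with $\delta=x/L$, and~(\ref{mv}) with
$b(n)=\min((n/X)^\delta,(n/X)^{-2})$. Then
\[ (b*b)(n)\le d(n)\min\big((n/X^2)^\delta,(n/X^2)^{-2}\big). \]
Since $\sum_{N\le n<2N}d(n)^2/n\ll\log^32N$, summing over dyadic ranges gives the
bounds for $E$ throughout the range of Lemma 1. The bounds for $\dot E$ follow from
Cauchy's formula on a circle of radius $\max(1,x/2)/L$. For $Z$ use~(\ref{split}) if
$\sigma\le\frac{11}{10}$, and $\zeta(s)\ll1$ otherwise. \hfill$\Box$

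\medskip
Let $\xi_n=L^{-1}\log(X/n)$. To a bounded, piecewise continuous function $w$ on
$[-\hf,\hf]$ we attach
\[ Z_w(t)=\sum_{n<X}\frac1{\sqrt n}\Big(w(\xi_n)e^{i\vartheta(t)}n^{-it}
   +w(-\xi_n)e^{-i\vartheta(t)}n^{it}\Big). \]
We say that $F(s)$ has {\it symbol} $w$ if
$\|F(\hf+it+z/L)-Z_{w(\xi)e^{z\xi}}(t)\|\to0$, uniformly for $z$ in compact subsets of
$\mathbb C$. By Cauchy's formula, $\dot F$ then has symbol $\xi w(\xi)$.

\begin{lemma}
$(i)$ We have $\limsup_{T\to\infty}\|Z_w\|^4\ll\sup|w|^3\int|w|$.

$(ii)$ The functions $E$, $E^*$, $Z$ have symbols $\one_{\xi<0}$, $\one_{\xi>0}$, $1$.
\end{lemma}
\pr $(i)$ Apply~(\ref{mv}) with $b(n)=|w(\pm\xi_n)|\one_{n<X}$. We have
\[ \sum_n\frac{(b*b)(n)^2}n\le\sup|w|^3\sum_{m<X}\frac{b(m)d(m)}m
   \sum_{n<X}\frac{d(n)}n\ll\sup|w|^3L^4\Big(\int|w|+o(1)\Big). \]
$(ii)$ By Lemma 1, the difference to be estimated for $E$ is, up to $O(T^{-1/2})$,
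covered by~(\ref{mv}) with $b(n)=L^{-1}\one_{n<X}+\min(n/X,X/n)^2$. The right side
of~(\ref{mv}) is then $O(1/L)$. Conjugation and~(\ref{split}) give the other two cases.
\hfill$\Box$

\medskip
The next lemma gives all the integral moments we need. Moments of this type for
derivatives were computed by Conrey \cite{Co} and Hall \cite{Ha}. Let $\triangle$ be
the triangle $v\ge0$, $|u|+v\le1$. Define the {\it kernel} of a product
$Z_{w_1}Z_{w_2}$ to be
\[ f_{12}(u,v)=\int_{-v/2}^{v/2}w_1\Big(\frac u2+y\Big)w_2\Big(\frac u2-y\Big)dy,
   \qquad(u,v)\in\triangle. \]

\begin{lemma}
For bounded, piecewise continuous $w_1,\ldots,w_4$,
\[ \frac{\zeta(2)}{\hat\Phi TL^4}\int Z_{w_1}Z_{w_2}\overline{Z_{w_3}Z_{w_4}}\,
   \Phi\Big(\frac tT\Big)dt\longrightarrow
   \frac12\iint_\triangle f_{12}\overline{f_{34}}\,du\,dv. \]
\end{lemma}
\pr By Lemma 3$(i)$ and H\"older's inequality, we may approximate each $w_i$ boundedly
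in $L^1$. So it suffices to treat
$(w_1,w_2,\bar w_3,\bar w_4)=(e^{a\xi},e^{b\xi},e^{c\xi},e^{d\xi})$, with $a,b,c,d$
purely imaginary and no denominator below equal to zero. By Lemma 3$(ii)$ the integral
is then a fourth moment of $Z$ with shifts of size $O(1/L)$. The shifted fourth moment
formula (\cite{HY}, Theorem 1.1 with $h=k=1$) says that its limit is the sum of
\[ \frac{e^{(a+b+c+d)/2}}{(a+c)(a+d)(b+c)(b+d)} \]
and the five terms obtained by exchanging one or both of $a,b$ with equally many of
$-c,-d$. With $k(z)=\int_{-1/2}^{1/2}e^{z\xi}d\xi$, comparing the coefficients of the
six exponentials shows that this sum is
\[ \frac{k(a+c)k(b+d)-k(a+d)k(b+c)}{(a-b)(c-d)}
  =\frac12\iint_{[-\frac12,\frac12]^2}
  \frac{e^{a\xi+b\eta}-e^{a\eta+b\xi}}{a-b}\cdot
  \frac{e^{c\xi+d\eta}-e^{c\eta+d\xi}}{c-d}\,d\xi\,d\eta. \]
Now put $u=\xi+\eta$ and $v=\xi-\eta$. \hfill$\Box$

\medskip
By linearity, each quadratic expression $G$ in $E$, $E^*$ and their derivatives has a
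kernel $f$. The kernel of $\dot G$ is $uf$, and for fixed $x$
\begin{equation}
  M_x(|G|^2)\longrightarrow\frac12\iint_\triangle e^{2ux}|f|^2\,du\,dv. \label{line}
\end{equation}
Table 1 lists the cases we use. For its last row note that
$W=\dot E^*E-E^*\dot E$, where $\dot E^*$ means $(E^*)'/L$. The first two rows follow
from $\frac12\iint_\triangle|u|^mv^n=m!\,n!/(m+n+2)!$, and they prove Corollary 1.

\begin{center}
{\bf Table 1}\\[6pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & kernel & $\lim M_0(|G|^2)$ & $\lim M_0(|\dot G|^2)$\\
\hline\hline
$A$ & $u^2v/4-v^3/12$ & $6/8!$ & $76/10!$\\ \hline
$B$ & $v(1-u^2-3v^2)/16$ & $13/(2\cdot8!)$ & $27/(2\cdot10!)$\\ \hline
$EE^*$ & $(v-|u|)_+/2$ & $1/96$ & $1/5760$\\ \hline
$E^2$ & $\min(v,|u|)\one_{u<0}$ & $1/96$ & \\ \hline
$W$ & $(v^2-u^2)_+/4$ & & \\ \hline
\end{tabular}
\end{center}

We record three further values. Let $m(x)=\lim M_x(|E|^4)$. By~(\ref{line}),
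$16M_x(|E\dot E|^2)\to m''(x)$, and
\begin{equation}
  \int_0^\infty xm''(x)dx=m(0)=\frac1{96},\qquad
  \int_0^\infty m''(x)dx=-m'(0)=\frac1{120}. \label{mvals}
\end{equation}
Next,
\begin{equation}
  M_0(W\bar E^2)\longrightarrow\frac18\int_0^{1/2}u\int_u^{1-u}(v^2-u^2)\,dv\,du
  =\frac1{960}. \label{cross}
\end{equation}
Finally, in the coordinates $\xi,\eta$ the kernel of $Z\dot E$ is
$\hf\min(\xi,0)^2-\hf\min(\eta,0)^2$. Put $\xi=-a/2$ and $\eta=-b/2$. Then
\begin{equation}
  \int_0^\infty e^{-x}\lim M_x(|Z\dot E|^2)\,dx=\frac{\kappa}{512}, \label{kap}
\end{equation}
where
\begin{align*}
  \kappa&=\int_0^1\!\!\int_0^1\frac{(a^2-b^2)^2}{1+a+b}\,da\,db
     +2\int_0^1a^4\log\frac{1+a}a\,da\\
  &=\Big(9\log\frac32-\frac13\log2-\frac{10}3\Big)+\Big(\frac45\log2-\frac7{30}\Big)
   =0.40598\ldots.
\end{align*}

The following lemma controls sums over zeros however closely the zeros cluster.

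\begin{lemma}
Let $p>0$. If $g$ is holomorphic and $|g|\le M$ on $|z|\le4$, then the sum of
$|g'(z_j)|^p$ over the zeros $z_j$ of $g$ in $|z|\le1$ is $O_p(M^p)$.
\end{lemma}
\pr Suppose there are $n$ such zeros. Divide $g$ by the Blaschke factors
$4(z-z_j)/(16-\bar z_jz)$ and apply the maximum principle. This gives
$|g'(z_j)|\le\frac4{15}(\frac8{15})^{n-1}M$, and $n(\frac8{15})^{np}$ is bounded in
$n$. \hfill$\Box$

\medskip
Our last lemma is the arithmetic input for Proposition 1. The method is that of Conrey,
Ghosh, and Gonek \cite{CGG}, in the unconditional form due to Bui and Heath-Brown
\cite{BH}. Closely related formulae appear in \cite{HLZ} and \cite{BEN}. We give a
proof for our coefficients.

\begin{lemma}
Let $P,Q$ be smooth with compact support in $(-\infty,\hf)$, and let $\psi$ be smooth
with compact support in $(0,\infty)$. For $|a_1|,|a_2|,|a_3|\le\hf$ define $c(r)$ by
\[ \sum_r\frac{c(r)}{r^s}=\frac1{\zeta(s)}\prod_{i=1}^3\zeta\Big(s+\frac{a_i}L\Big)
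   \sum_mP\Big(\frac{\log m}L\Big)m^{-s}. \]
Then, uniformly in the $a_i$,
\[ \sum_{n,r}Q\Big(\frac{\log n}L\Big)\frac{c(r)}ne\Big(-\frac rn\Big)
   \psi\Big(\frac{2\pi r}{nT}\Big)
   =\frac{TL^4}{2\pi\zeta(2)}\Big(\mathcal K\int\psi+o(1)\Big), \]
where, with $\tilde P(a)=\int P(y)e^{ay}dy$ and likewise for $\tilde Q$,
\[ \mathcal K=\frac1{(2\pi i)^3}\int_{(0)}\int_{(2)}\int_{(1)}
  \frac{\tilde P(a)\tilde Q(b)\,e^z\,zb(b-z)}
  {(z+a)(b+a)\prod_{i=1}^3(z+a_i)(b+a_i)}\,dz\,db\,da. \]
\end{lemma}
\pr Only $n\le T^{1/2-\delta}$ occur, for some fixed $\delta>0$. Write $n=gq$ and
$r=gr'$ with $(r',q)=1$. Then
$e(-r'/q)=\varphi(q)^{-1}\sum_{\omega\bmod q}\tau(\bar\omega)\omega(-r')$, where
$\tau(\bar\omega)$ is the Gauss sum.

\smallskip
{\it Non-principal characters.} Write $q=hk$, where $k>1$ is the conductor, so that
$|\tau(\bar\omega)|\le\sqrt k$. For given $g,h$, the range $K\le k<2K$ contributes
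\begin{equation}
  \ll\frac{L\,\Sigma}{gh^2K^{3/2}},\qquad
  \Sigma=\sum_{K\le k<2K}\ \sum_{\substack{\omega\bmod k\\ \rm primitive}}
  \Big|\sum_{(r,h)=1}c(gr)\omega(r)\psi\Big(\frac{2\pi r}{hkT}\Big)\Big|. \label{np}
\end{equation}
Here $r\asymp Y:=hKT$ and $K^3\le Y$. The function $c$ is the convolution of $\mu$ with
four smooth functions that are bounded and have bounded variation on $[1,T^2]$.
Heath-Brown's identity states that, on $[1,T^{7/4}]$,
\[ \mu=\sum_{j=1}^7(-1)^{j-1}\binom7j(\mu\one_{[1,T^{1/4}]})^{*j}*1^{*(j-1)}. \]
We insert this, and separate $g$ from $r$ by the identity
\[ (f_1*\cdots*f_J)(gr)=\sum_{g_1\cdots g_J=g}\
   \sum_{\substack{r_1\cdots r_J=r\\(r_i,g_1\cdots g_{i-1})=1}}\prod_if_i(g_ir_i). \]
Place each $r_i$ in a dyadic range $r_i\asymp N_i$. In the next two estimates we omit
factors $(d(g)d(h)L)^{O(1)}$.

If some $N_i\ge Y^{2/3}$, then $r_i$ carries a smooth coefficient. The
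P\'olya--Vinogradov inequality bounds the contribution to $\Sigma$ by
$K^{5/2}Y^{1/3}\le K^2Y^{1/2}$. Otherwise some subproduct $N$ of the $N_i$ satisfies
$Y^{1/3}\ll N\ll Y^{2/3}$. After Mellin inversion of $\psi$, Cauchy--Schwarz and the
large sieve bound the contribution by
\[ \big(Y(K^2+N)(K^2+Y/N)\big)^{1/2}\ll Y+Y^{5/6}K+Y^{1/2}K^2. \]
Summing~(\ref{np}) over $g$ and $h$ therefore gives
\[ \ll L^{O(1)}\big(TK^{-1/2}+T^{5/6}K^{1/3}+T^{1/2}K\big). \]
The sum of this over dyadic $K\in[L^D,T^{1/2-\delta}]$ is $O(T)$ if $D$ is a large
constant.

For $K<L^D$ we use the original fivefold convolution. One of its variables is
$\gg Y^{1/5}$. Apply P\'olya--Vinogradov to that variable, or the Siegel--Walfisz
theorem if its coefficient is $\mu$. This gives
$\Sigma\ll(d(g)d(h))^{O(1)}YL^{-D'}$ for every $D'$, so these $K$ also contribute
$O(T)$. (The standard tools used here are in \cite{IK}.)

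\smallskip
{\it The principal character.} Now $e(-r/n)$ is replaced by $\mu(q)/\varphi(q)$, where
$q=n/(n,r)$. Write $P(y)=\frac1{2\pi i}\int_{(0)}\tilde P(a)e^{-ay}da$, and treat $Q$
in the same way on $\Re b=2$. Express $\psi$ by its Mellin transform at $s=1+z/L$ with
$\Re z=1$. Let
\[ \mathcal D(s)=\sum_r\frac{c_a(r)}{r^s}
   =\frac{\zeta(s+a/L)}{\zeta(s)}\prod_{i=1}^3\zeta(s+a_i/L). \]
The sum over $n$ and $r$ becomes an absolutely convergent Euler product. With
$y_p=p^{(z-b)/L}$, it is
\begin{equation}
  \prod_p\sum_{j\ge0}\frac{c_a(p^j)}{p^{js}}
  \Big(\sum_{k=0}^jy_p^k-\frac{y_p^{j+1}}{p-1}\Big)
  =\frac{\mathcal D(1+z/L)\,\mathcal D(1+b/L)}{\zeta(1+(b-z)/L)}\,\mathcal A,
  \label{euler}
\end{equation}
where $\mathcal A=\prod_p(1+O(p^{-2}))$ uniformly. For fixed $a,b,z$, the factor at $p$
on the left tends to
\[ \sum_{j\ge0}\frac{d_3(p^j)}{p^j}\Big(j+1-\frac1{p-1}\Big)
   =\frac{1-p^{-2}}{(1-p^{-1})^5} \]
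as $T\to\infty$. Hence $\mathcal A\to1/\zeta(2)$.

For $\Re w\asymp1$ we have
$|\zeta(1+w/L)|^{\pm1}\ll(1+L/|w|)^{\pm1}\log(3+|w|/L)$. So~(\ref{euler}) is
\[ \ll L^5(|a|+|b|)^{O(1)}(|z|^{-2}+L^{-2})\log^6(3+|z|/L). \]
The three transforms decay rapidly, so dominated convergence applies. The lemma now
follows from $\zeta(1+w/L)\sim L/w$, $(T/2\pi)^s=e^zT/2\pi$, and $ds=dz/L$.
\hfill$\Box$

\subsection{Proof of Proposition 1}

\pr At a zero, $\dot Z^3E=\dot Z^2W$. We first treat a shortened form of $W$. Fix a
small $\epsilon>0$ and a smooth $P$ with $0\le P\le1$, supported in
$[-1,\hf-\epsilon]$ and equal to $1$ on $[0,\hf-2\epsilon]$. Put
\[ W_\epsilon(s)=\sum_{m,n}P\Big(\frac{\log m}L\Big)P\Big(\frac{\log n}L\Big)
   \Big(1-\frac{\log mn}L\Big)m^{-s}n^{s-1}. \]

\smallskip
{\it The shortened sum.} The function
$G(s)=L^{-2}\zeta'(s)\zeta'(1-s)W_\epsilon(s)$ satisfies $G^*=G$, and it equals
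$-\dot Z^2W_\epsilon$ at the zeros. Let $c=1+1/L$ and $U\asymp T$. By the convexity
bound, $G\ll T^{1-\epsilon/2}$ for $1-c\le\sigma\le c$ and $1\le t\ll T$. After moving
$U$ by $O(1)$ we may assume that $Z'/Z\ll L^2$ at height $U$. The residue theorem and
reflection in the critical line give
\[ \sum_{0<\gamma\le U}G(\rho)=2\Re\frac1{2\pi i}\int_{c+i}^{c+iU}\frac{Z'}ZG\,ds
   +O(T^{1-\epsilon/3}). \]
By the functional equation,
\[ \frac{Z'}ZG=-L\chi(1-s)
   \frac{\dot\zeta(\dot\zeta+\frac12\ell\zeta)(\dot\zeta+\ell\zeta)}{\zeta}W_\epsilon,
   \qquad\ell=-\frac{\chi'}{L\chi}=\frac{\log(t/2\pi)}L+O\Big(\frac1t\Big). \]
We expand the Dirichlet series and use the stationary phase formula of \cite{G1} (see
also \cite[Lemma 1]{CGG}). For $y\ge1/T$ and $j=0,1,2$ it states that
\begin{align*}
  \frac1{2\pi i}\int_{c+i}^{c+iU}\chi(1-s)y^{-s}\log^j\frac t{2\pi}\,ds
  &=\one_{2\pi y\le U}\,e(-y)\log^jy\\
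  &\quad+O\Big(\frac{L^j}{y^c}\Big(T^{1/2}+\frac{T^{3/2}}{|U-2\pi y|+T^{1/2}}\Big)\Big).
\end{align*}
Here $y=r/n$ with $n\le T^{1/2-\epsilon}$, so the errors total $O(T^{1-\epsilon/3})$.
Now integrate in $U$ against $-T^{-1}\Phi'(U/T)$. We obtain sums of the kind in
Lemma 6, differentiated in the $a_i$. The differentiation is justified by Cauchy's
formula. The factor $\ell$ has become $1+L^{-1}\log(2\pi r/nT)$, and the same lemma
with $\psi(y)=\Phi(y)\log^jy$ shows that it may be replaced by $1$.

We must therefore apply $-\partial_{a_1}(\partial_{a_2}+\hf)(\partial_{a_3}+1)$ at
$a_i=0$ to $zb(b-z)/\prod_i(z+a_i)(b+a_i)$. With $q=1/z+1/b$, the result is
\[ \frac{b-z}{z^2b^2}\,q(\hf-q)(1-q)
   =\int_0^\infty\!\!\int_0^\infty R(u,v)e^{-zu-bv}du\,dv, \]
where
\[ R(u,v)=\frac{u^2-v^2}4-\frac{u^3-v^3}4-\frac{3uv(u-v)}4+\frac{u^4-v^4}{24}
   +\frac{uv(u^2-v^2)}3. \]
Write also $1/((z+a)(b+a))=\iint_{g,h\ge0}e^{-(z+a)g-(b+a)h}dg\,dh$. Inverting the
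three Laplace transforms in $\mathcal K$ gives
\[ S(-\dot Z^2W_\epsilon)\longrightarrow
  2\iiint_{g,h,v\ge0}R(1-g,v)P(g+h)P(v+h)(1-g-v-2h)\,dg\,dh\,dv. \]
As $\epsilon\to0$, the integral over $h$ tends boundedly to $(\hf-g)_+(\hf-v)_+$. So
the right side tends to
\begin{equation}
  2\int_{1/2}^1\!\int_0^{1/2}(u-\hf)(\hf-v)R(u,v)\,dv\,du
  =\frac2{64}\Big(\frac16-\frac3{20}-\frac1{16}+\frac1{45}+\frac{11}{360}\Big)
  =\frac1{4608}. \label{main}
\end{equation}

\smallskip
{\it The error in shortening.} Put $F=W-W_\epsilon$ and
\[ N(x)=T^{-1}L^{-4}\int_{t\asymp T}|F(\hf+x/L+it)|^2dt. \]
Since $W=\dot E^*E-E^*\dot E$, Lemma 2 and~(\ref{mv}) give $N(x)\ll e^{|x|}$, uniformly
for $|x|\le\frac35L$. Also, $W_\epsilon$ arises from this expression for $W$ on
multiplying each symbol by $P(\hf-|\xi|)$, because $1-L^{-1}\log mn=\xi_m+\xi_n$. This
changes the symbols only for $|\xi|\le2\epsilon$. By Lemma 3,
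$\limsup N(x)\ll\epsilon^{1/2}e^{|x|}$ for each fixed $x$, with an implied constant
independent of $x$ and $\epsilon$.

H\"older's inequality gives
\[ S(|\dot Z^2F|)\le S\big(e^{2|x|}|\dot Z|^4\big)^{2/5}
   S\big(e^{-4|x|/3}|\dot Z|^{2/3}|F|^{5/3}\big)^{3/5}. \]
Since $|\chi|\asymp e^{-x}$, the first sum on the right is $\ll S(|\dot\zeta|^4)$
by~(\ref{sym}). For the second, cover the critical strip by squares of side $1/L$, and
apply Lemma 5 to $Z$ about the centre of each square. Bound the resulting maxima of
$|Z|^4$ and $|F|^2$ by their averages over discs of radius $5/L$. By H\"older's
inequality in each column of squares, the second sum is
\[ \ll\sum_{|j|\le L/2+1}e^{-4|j|/3}\Big(\int_{j-5}^{j+5}\|Z\|_x^4\,dx\Big)^{1/6}
   \Big(\int_{j-5}^{j+5}N(x)\,dx\Big)^{5/6}. \]
The $j$th term is $O(e^{-|j|/6})$ uniformly in $T$. By dominated convergence the upper
limit of the sum is $O(\epsilon^{5/12})$. Thus
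\[ S(|\dot Z^2F|)\ll(\epsilon^{1/4}+o(1))\,S(|\dot\zeta|^4)^{2/5}. \]
Combining this with~(\ref{main}) and letting $\epsilon\to0$ proves the proposition.
\hfill$\Box$

\subsection{Proof of Proposition 2}

\pr Put $\Psi=\Phi(t/T)|E|^4$ and $h=\log|Z/E|$. We apply Green's formula to $\Psi$ and
$h$ in the strip $\hf\le\sigma\le2$, after removing small discs and half-discs about
the zeros of $Z$ and $E$. The zeros of $E$ contribute nothing, since $\Psi$ vanishes
there. A zero of $Z$ contributes $2\pi\Psi(\rho)$ if $\beta>\hf$, and $\pi\Psi(\rho)$
if $\beta=\hf$. By~(\ref{split}), $|E(\rho)|=|E(1-\bar\rho)|$. Hence
\begin{equation}
  \pi\sum_\rho\Psi(\rho)=\iint h\,\Delta\Psi\,d\sigma\,dt
  +\int_{\sigma=1/2}(h\Psi_\sigma-\Psi h_\sigma)\,dt
  -\int_{\sigma=2}(h\Psi_\sigma-\Psi h_\sigma)\,dt, \label{green}
\end{equation}
where the sum runs over the zeros on both sides of the line and on it. We
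multiply~(\ref{green}) by $\zeta(2)/(\hat\Phi TL^5)$, so that its left side becomes
$\hf S(|E|^4)$.

\smallskip
{\it Negligible terms.} In the strip, Lemma 1 gives $E,E'\ll T^{1/4}L$. In particular
$|E\log|E||\ll L(1+|E|)$. On $\sigma=2$ we have $\log|Z|,\,Z'/Z\ll L$, and
$\int(|E|^4+|E'|^4)dt\ll TL^3$ by Lemma 2. So the last integral in~(\ref{green}) is
$O(TL^4)$. Also
\[ \Delta\Psi=16\Phi(t/T)|EE'|^2+O\big(T^{-1}|E|^3(|E|+|E'|)\big). \]
We have $\iint(|E|^8+|E'|^8)\ll T^2L^{12}$ by the pointwise bound and Lemma 2. We also
have $\iint\log^2|Z|\ll TL^2$, by \cite[Theorem 9.6(B)]{Ti}. By Cauchy--Schwarz, the
error term in $\Delta\Psi$ contributes $O(T^{1/2}L^{O(1)})$.

\smallskip
{\it The area integral.} Its remaining part is
$\int_0^{3L/2}16M_x(|E\dot E|^2h)\,dx$. The weight is non-negative, so we need only an
upper bound for $h$. The inequality $\log y\le y-1$, with
$y=\frac23e^{-x}|Z/E|^2$, gives
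\[ |E\dot E|^2h\le\hf\big(x+\log\tfrac32-1\big)|E\dot E|^2
   +\tfrac13e^{-x}|Z\dot E|^2. \]
By Lemma 2, $M_x(|E\dot E|^2)\ll(1+x)^{-3}$ and
$e^{-x}M_x(|Z\dot E|^2)\ll(1+x)^{-5/2}$. So we may pass to the limit under the integral
sign. By~(\ref{mvals}) and~(\ref{kap}), the normalized area integral has upper limit at
most
\begin{equation}
  \frac1{192}+\frac{\log\frac32-1}{240}+\frac\kappa{96}<0.006961. \label{area}
\end{equation}

\smallskip
{\it The critical line.} Since $Z^*=Z$, we have $\partial_\sigma\log|Z|=0$ on the line,
away from the zeros. Thus $-\Psi h_\sigma=\frac14\Psi_\sigma$, and in the limit this
term contributes
\begin{equation}
  \tfrac14m'(0)=-\tfrac1{480}. \label{b1}
\end{equation}

For the term $h\Psi_\sigma$, write $E(\hf+it)=r(t)e^{-i\theta(t)}$ with $r$ and
$\theta$ real analytic, allowing $r$ to change sign. By~(\ref{split}) and the
Cauchy--Riemann equations,
\[ h=\log|2\cos\theta|,\qquad\partial_\sigma|E|^4=-4r^4\theta',\qquad
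   LW=2r^2\theta',\qquad EE^*=r^2. \]
Define
\[ \lambda(\theta)=\int_0^\theta\big(\log|2\cos y|-\tfrac{23}{20}\cos2y\big)dy. \]
This function is odd, has period $\pi$, and vanishes at $\pi/2$. Its derivative is a
strictly concave function of $\cos2\theta$, so it has at most two stationary points in
$(0,\pi/2)$. They are $0.54\ldots$ and $1.40\ldots$, where $\lambda=-0.159\ldots$ and
$\lambda=0.161\ldots$. Hence $|\lambda|<0.163$. Now
\[ h\,\partial_\sigma|E|^4=-\tfrac{23}{10}L\,W\Re(E^2)-4r^4\frac d{dt}\lambda(\theta(t)). \]
We evaluate the first term by~(\ref{cross}). We integrate the second by parts, use
$(r^4)'=2r^2(r^2)'$, and apply Cauchy--Schwarz with the third row of Table 1. The
normalized integral of $h\Psi_\sigma$ therefore has upper limit at most
\begin{equation}
  -\frac{23}{9600}+\frac{8\cdot0.163}{\sqrt{96\cdot5760}}<-0.000642. \label{b2}
\end{equation}

Adding~(\ref{area}),~(\ref{b1}), and~(\ref{b2}), we conclude that
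\[ \limsup\hf S(|E|^4)<0.006961-0.002083-0.000642=0.004236<\frac1{236}. \]
This proves the proposition. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BEN}
K. Benli, E. Elma, N. Ng, {\em A discrete mean value of the Riemann zeta function},
arXiv:2311.13554.

\bibitem{BGM}
H.M. Bui, S.M. Gonek, M.B. Milinovich, {\em A hybrid Euler--Hadamard product and
moments of $\zeta'(\rho)$}, arXiv:1302.5032.

\bibitem{BH}
H.M. Bui, D.R. Heath-Brown, {\em On simple zeros of the Riemann zeta-function},
Bull. London Math. Soc. \textbf{45} (2013), 953--961.

\bibitem{Co}
J.B. Conrey, {\em The fourth moment of derivatives of the Riemann zeta-function},
Quart. J. Math. Oxford (2) \textbf{39} (1988), 21--36.

\bibitem{CGG}
J.B. Conrey, A. Ghosh, S.M. Gonek, {\em Simple zeros of the Riemann zeta-function},
Proc. London Math. Soc. (3) \textbf{76} (1998), 497--522.

\bibitem{CS}
J.B. Conrey, N.C. Snaith, {\em Applications of the $L$-functions ratios conjectures},
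Proc. London Math. Soc. (3) \textbf{94} (2007), 594--646.

\bibitem{Ga}
P. Gao, {\em Sharp lower bounds for moments of $\zeta'(\rho)$}, arXiv:2106.03057.

\bibitem{GS}
R. Garunk\v stis, J. Steuding, {\em Simple zeros and discrete moments of the derivative
of the Riemann zeta-function}, J. Number Theory \textbf{115} (2005), 310--321.

\bibitem{G1}
S.M. Gonek, {\em Mean values of the Riemann zeta-function and its derivatives},
Invent. Math. \textbf{75} (1984), 123--141.

\bibitem{G2}
S.M. Gonek, {\em On negative moments of the Riemann zeta-function},
Mathematika \textbf{36} (1989), 71--88.

\bibitem{Ha}
R.R. Hall, {\em The behaviour of the Riemann zeta-function on the critical line},
Mathematika \textbf{46} (1999), 281--313.

\bibitem{HLZ}
W. Heap, J. Li, J. Zhao, {\em Lower bounds for discrete negative moments of the Riemann
zeta function}, Algebra Number Theory \textbf{16} (2022), 1589--1625.

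\bibitem{He}
D. Hejhal, {\em On the distribution of $\log|\zeta'(1/2+it)|$}, in Number Theory, Trace
Formulas, and Discrete Groups, Academic Press, 1989, 343--370.

\bibitem{HKO}
C.P. Hughes, J.P. Keating, N. O'Connell, {\em Random matrix theory and the derivative
of the Riemann zeta function}, Proc. Roy. Soc. London A \textbf{456} (2000),
2611--2627.

\bibitem{HY}
C.P. Hughes, M.P. Young, {\em The twisted fourth moment of the Riemann zeta function},
J. Reine Angew. Math. \textbf{641} (2010), 203--236.

\bibitem{IK}
H. Iwaniec, E. Kowalski, {\em Analytic number theory}, American Mathematical Society,
Providence, 2004.

\bibitem{Ki}
S. Kirila, {\em An upper bound for discrete moments of the derivative of the Riemann
zeta-function}, arXiv:1804.08826.

\bibitem{MN}
M.B. Milinovich, N. Ng, {\em Lower bounds for moments of $\zeta'(\rho)$},
arXiv:0706.2321.

\bibitem{Ng}
N. Ng, {\em The fourth moment of $\zeta'(\rho)$}, Duke Math. J. \textbf{125} (2004),
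243--266.

\bibitem{Si}
C.L. Siegel, {\em \"Uber Riemanns Nachla\ss{} zur analytischen Zahlentheorie},
Quellen Stud. Gesch. Math. Astron. Phys. B \textbf{2} (1932), 45--80.

\bibitem{Ti}
E.C. Titchmarsh, {\em The theory of the Riemann zeta-function}, second edition,
Oxford University Press, 1986.

\end{thebibliography}
\end{document}
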